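\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Accuracy Limit for the Penetration Depth of\\[3pt]
Superconducting Films Measured by THz Spectroscopy}
\vskip .3in
PACS: 74.25.Gz, 74.25.N-, 78.47.J-
\vskip .3in
{\bf Abstract}
\end{center}

We determine how accurately the London penetration depth $\lambda$ can be
extracted from a THz spectrum when no line shape is assumed for the normal
carriers. Let the complex conductivity be known to within $\eps$ for
$a\le\omega\le b$, and let the real part of its regular component lie between
$0$ and $M$ at all frequencies. We find the smallest worst-case error in
$1/(\mu_0\lambda^2)$ that any method of analysis can achieve, and we construct
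a linear filter that achieves it. The solution is exact at finite,
frequency-dependent $\eps$. For uniform $\eps$ the error is
$(1.4519\ldots)\,M\,[ab/(b-a)]/[L+O(1/L)]$, where $L=\ln(2M/\pi\eps)$. It
yields a necessary and sufficient condition for a measurement to be certain of
distinguishing two temperature laws for $\lambda$.

\vskip .4in

A superconducting condensate carries current without loss, and so responds to
an alternating field as an inductor. The strength of this response is the
superfluid weight $D=1/(\mu_0\lambda^2)$. Together with the normal carriers and
a dielectric background, it gives the causal conductivity
\begin{equation}\label{sigma}
\sigma(\omega)=\frac{iD}{\omega}-iC\omega+K[p](\omega),\qquad
K[p](z)=\frac{i}{\pi}\int_{-\infty}^{\infty}\frac{z\,p(x)\,dx}{z^2-x^2},
\end{equation}
which is analytic for $\im\omega>0$. Here $D,C\ge0$, and the even function
$p\ge0$ is the dissipative conductivity at nonzero frequency. The real part of
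$K[p]$ is the Poisson integral of $p$. Normal carriers that relax slowly also
look inductive, so any determination of $\lambda$ at finite frequency must
separate $D$ from the low-frequency part of $p$.

Brorson et al.~\cite{brorson} extracted $\lambda(T)$ for a
YBa$_2$Cu$_3$O$_{7-\delta}$ (YBCO) film from its transmission at 0.1--1.5~THz,
assigning the whole reactance to the condensate. They reported
$\lambda(0)=148$~nm and
\begin{equation}\label{law}
D(T)=D(0)\,[1-(T/T_c)^\alpha]
\end{equation}
with $\alpha=2$. The exponent bears on pairing and
disorder~\cite{hardy,hirschfeld}, but the quasiparticle peak in YBCO can be much
narrower than 0.1~THz~\cite{hosseini}. Later THz work deals with the normal
carriers by fitting a line shape~\cite{twofluid}, or by comparison with a
separate low-frequency measurement~\cite{mahmood}. The Kramers--Kronig
correction of Dordevic et al.~\cite{dordevic} requires an extrapolation to zero
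frequency. Closest to our problem is the work of Kuzmenko et
al.~\cite{kuzmenko}. Their numerically optimized linear filters give the
{\em total} weight below a cutoff inside the measured band, with estimated error
bars that grow rapidly when the cutoff is moved below the band. Rigorous
finite-band results include the dispersion bounds of Milton, Eyre, and
Mantese~\cite{milton} and the sharp extrapolation bounds of Grabovsky and
Hovsepyan~\cite{grabovsky}. These concern values of the response function. We
know of no earlier determination of the best attainable error in $D$.

In this paper we find that error exactly, along with a filter that attains it
and a pair of spectra showing that no method, linear or not, does better. The
work is theoretical, and we report no new measurements. Pairing a linear rule
with two indistinguishable inputs is the usual strategy of optimal
recovery~\cite{recovery}. Composition of positive-real functions is a standard
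source of sum rules~\cite{bernland}, and our filters are related to Carleman's
continuation formulas~\cite{aizenberg}.

We first specify the data. Consider a homogeneous local film of thickness $d$
on a substrate of index $n$, and put $\theta=\omega d/c$ and
$\xi=-i\mu_0\omega\sigma d^2$. The textbook slab formula~\cite{dressel} gives
the transmission $t$ of the leading pulse, relative to the bare substrate:
\begin{equation}\label{slab}
\frac{-i\theta(1+n)e^{-i\theta}}{t}=X(\xi)\equiv
\sqrt\xi\sinh\sqrt\xi-i\theta(1+n)\cosh\sqrt\xi
-n\theta^2\frac{\sinh\sqrt\xi}{\sqrt\xi}.
\end{equation}
For $|\xi|\le2$ and $(1+n)\theta\le0.035$, the Taylor series gives
$|X'-1|\le0.774+0.685(1+n)\theta+0.21n\theta^2<0.8$. Two conductivities in this
range therefore obey
$|\sigma-\tilde\sigma|\le5(1+n)|t^{-1}-\tilde t^{-1}|/(Z_0d)$, where $Z_0$ is
the vacuum impedance. An error bar on $t$ thus gives one on $\sigma$. We take
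the data to be a function $\tilde\sigma$, with
$\tilde\sigma(-\omega)=\tilde\sigma(\omega)^*$, such that
\begin{equation}\label{data}
|\sigma(\omega)-\tilde\sigma(\omega)|\le\eps(\omega)
\quad\text{on the band }B=\{a\le|\omega|\le b\},\qquad 0<a<b<\infty .
\end{equation}
Relations on the real axis are understood to hold almost everywhere.

Our one assumption about the normal carriers is a ceiling, $0\le p\le M$. The
tolerance $\eps$ may be any even measurable function with
$0<\inf\eps\le\sup\eps<M/2$. For a rule $\tilde\sigma\mapsto\hat D$, take the
supremum of $|\hat D-D|$ over all such spectra (\ref{sigma}) and all data
obeying (\ref{data}). Let $R$ be the infimum of this error over all rules.
{\em Our main result is}
\begin{equation}\label{main}
R=\frac{\pi\kappa}{4}\,M
\left[\int_a^b w_*(\omega)\,\frac{d\omega}{\omega^2}\right]^{-1},
\qquad \kappa=1.848672\ldots
\end{equation}
Here $1/\kappa$ is the H\"ormander--Bernhardsson constant~\cite{hb}. The
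function $w_*$ is a logarithmic signal-to-noise ratio, defined exactly by
Eq.~(\ref{match}) below. It satisfies
\begin{equation}\label{wpm}
w_-\equiv\ln\cot\frac{\pi\eps}{2M}\ \le\ w_*\ \le\
w_+\equiv\ln\Big(1+\frac M\eps\Big)
\end{equation}
and
\begin{equation}\label{second}
w_*\le\ln\coth\frac{\pi\eps}{2M}+\frac4{w_*}.
\end{equation}
In particular, for a small uniform tolerance,
\begin{equation}\label{uniform}
R=\frac{\pi\kappa}{4}\,\frac{M\Omega}{L+O(1/L)},\qquad
\frac1\Omega=\frac1a-\frac1b,\qquad L=\ln\frac{2M}{\pi\eps}.
\end{equation}

A transmission line picture explains the form of (\ref{main}) and shows why a
ceiling is needed. Let $w$ be even, zero outside $B$, and between two positive
constants on $B$. Define
\begin{equation}\label{h}
h(\omega)=iK[w](\omega)=\frac{2\omega}{\pi}\int_a^b\frac{w(x)\,dx}{x^2-\omega^2},
\qquad \tau=h'(0)=\frac2\pi\int_a^b\frac{w(x)\,dx}{x^2}.
\end{equation}
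The function $h$ maps the upper half-plane into itself, with $\im h=w$ on the
real axis. Outside $B$ it is real and vanishes only at $0$ and $\infty$. By the
theorem of M.~Riesz, it belongs to every Hardy space $H^q$ of the half-plane
with $1<q<\infty$~\cite{hardyspaces}.

Drop the ceiling for a moment, and allow every passive $\sigma$, including those
with sharp absorption lines. Suppose that the data have the two-fluid form
$\tilde\sigma=\sigma_n+iD_0/\omega$, with constants $0<\eps<\sigma_n$. Put
$s=(\sigma_n^2-\eps^2)^{1/2}$ and $\cosh w=\sigma_n/\eps$. The compatible weights
are then exactly
\begin{equation}\label{fano}
0\le D\le D_0+\pi\Omega s/w .
\end{equation}
Indeed, if $D>D_0$, then $Y=\sigma-iD_0/\omega$ is a passive load containing a
shunt inductor. On a line of admittance $s$ it has the reflection coefficient
$r=(Y-s)/(Y+s)$, up to sign. Condition (\ref{data}) is equivalent to
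$|r|\le e^{-w}$ on $B$, so $|r|\le e^{-\im h}$ in the half-plane. Taking
$\omega=iy\to0$ gives $2s/(D-D_0)\ge\tau=2w/\pi\Omega$, with equality for
$r=e^{ih}$. This is the Bode--Fano matching limit~\cite{fano}. At the other end,
replacing $iD_0/\omega$ by $iD_0/(\omega+i\Gamma)$ with small $\Gamma$ fits the
data with $D=0$. Convexity gives the intermediate values. Passivity alone
therefore places no upper bound on $\lambda$.

We now restore the ceiling and prove (\ref{main}), beginning with a sum rule.
Call $\phi$ a {\em filter} if $(\omega+i)^2\phi\in H^q$ for some $1<q<\infty$, if
$\phi$ is analytic and real on $B^c=\mathbb R\setminus B$, and if $\phi(0)=1$.
For bounded $p$, Riesz's theorem puts $K[p]/(\omega+i)$ in every $H^q$ with
$1<q<\infty$. Hence $\phi K[p]$ and $\omega\phi$ lie in $H^1$ and have zero
integral, while the principal value of $\int\phi\,d\omega/\omega$ is $i\pi$.
Multiplying (\ref{sigma}) by $\phi$, integrating, and taking real parts, we find
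\begin{equation}\label{sumrule}
\pi D=-\re\int_B\phi\,\sigma\,d\omega-\int_{B^c}\phi\,p\,d\omega .
\end{equation}
This identity holds whatever the signs of $D$, $C$, and $p$. Since
$|p-M/2|\le M/2$, the estimate
\begin{equation}\label{estimate}
\hat D=-\frac1\pi\re\int_B\phi\,\tilde\sigma\,d\omega
-\frac M{2\pi}\int_{B^c}\phi\,d\omega
\end{equation}
has error at most
\begin{equation}\label{error}
{\cal E}(\phi)=\frac1\pi\int_B\eps|\phi|\,d\omega
+\frac M{2\pi}\int_{B^c}|\phi|\,d\omega .
\end{equation}
Thus $R\le{\cal E}(\phi)$ for every filter.

The best filter is built from the H\"ormander--Bernhardsson function $\Phi$.
Among entire functions of exponential type at most $1$ with value $1$ at the
origin, $\Phi$ has the least $L^1(\mathbb R)$ norm, namely $\pi\kappa$. Write
$\Psi(z)=z^2\Phi(z)$ and $g=\operatorname{sgn}\Phi$. We use three known
facts~\cite{hb,bors}. First, $\Phi(z)=\prod_{j\ge1}(1-z^2/x_j^2)$, with
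$\pi\le x_1<x_2<\cdots$. Second,
\begin{equation}\label{orth}
\int F g\,dx=\pi\kappa F(0)
\end{equation}
for every integrable entire $F$ of type at most $1$. Third,
\begin{equation}\label{partial}
\frac\kappa{\Psi(z)}=\frac\kappa{z^2}
-\frac4\pi\sum_{j\ge1}\frac{(-1)^jx_j}{x_j^2-z^2}.
\end{equation}
For $z=x+iy$ with $y>0$, define
\begin{equation}\label{G}
G(z)=\frac{i\kappa}{z}-K[g](z),\qquad W(z)=K[\,|\Psi|\,](z).
\end{equation}
The function $G$ describes a condensate screened by a background that switches
between $\pm1$. Note that $\re G\ge-1$ and $\re W>0$.

We need two identities for $G$. Let $u$ be even, entire, of type at most $1$,
and bounded on $\mathbb R$. Applying (\ref{orth}) to
$F(x')=z[u(z)-u(x')]/(z^2-x'^2)$ gives
\begin{equation}\label{uG}
uG=i\kappa u(0)/z-K[ug].
\end{equation}
Take $u=\Phi$, multiply by $z^2$, and use $\int|\Phi|=\pi\kappa$. This yields the
first of the relations
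\begin{equation}\label{ident}
\Psi G=-W,\qquad \Psi G'=-i\kappa .
\end{equation}
The second follows from (\ref{partial}) on differentiating (\ref{G}), because
$g$ jumps by $\pm2(-1)^j$ at $\pm x_j$.

Next we show that the screening is exponential, uniformly in $x$:
\begin{equation}\label{Gbounds}
\frac4\pi\arctan e^{-y}\le|G(x+iy)|\le\frac2{e^y-1}.
\end{equation}
Choosing $u=\cos z$ in (\ref{uG}) shows that $G(iy)=O(e^{-y})$ as $y\to\infty$.
By the Phragm\'en--Lindel\"of principle, an analytic function that is bounded by
$1$ in the half-plane and is $O(e^{-y})$ on the imaginary axis is bounded by
$e^{-y}$ everywhere. Applying this to $G/(2+G)$ gives the upper bound.

For the lower bound, put $A(z)=(4/\pi)\arctan(\rho e^{iz})$, with complex $\rho$
and $0<|\rho|<1$. Then $|\re A|\le1$ and $Ae^{-iz}$ is bounded. Since
$e^{iz}\Phi\in H^1$, we have $\Psi A/(z+i)^2\in H^1$, so $\Psi A$ is the Poisson
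integral of its boundary values. As $\Psi$ is real on the axis, it follows that
$\re(\Psi A)\le\re W$. At fixed $z$, the value $A(z)$ winds around zero as the
phase of $\rho$ varies, so we can make $\Psi(z)A(z)\ge0$. The Taylor
coefficients of the tangent are nonnegative, which implies
$|A|\ge(4/\pi)\arctan(|\rho|e^{-y})$. Letting $|\rho|\to1$, we obtain
\begin{equation}\label{poisson}
\re W(z)\ge\frac4\pi\arctan(e^{-y})\,|\Psi(z)| .
\end{equation}
Together with $|G|=|W/\Psi|$, this completes the proof of (\ref{Gbounds}).

We can now define $w_*$. It is a profile $w$ between $w_-$ and $w_+$ for which
the map (\ref{h}) makes the screened condensate just fill the error bars:
\begin{equation}\label{match}
\tfrac12M\,|G(h(\omega))|=\eps(\omega)\quad\text{on }B .
\end{equation}
To prove that such a profile exists, let $\cal W$ be the closed, bounded, convex
set of even functions in $L^2(B)$ with $w_-\le w\le w_+$. It is nonempty by
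(\ref{Gbounds}). On $\cal W$ put $N(w)=-\ln(M|G(h)|/2\eps)$. By (\ref{Gbounds}),
these even functions are uniformly bounded. Since $w\mapsto h$ is continuous in
$L^2$, dominated convergence along subsequences shows that $N$ is continuous.

The map $N$ is also monotone. By (\ref{ident}), $G$ has no zeros, and
$\Lambda=-i\ln G$ has derivative $\kappa/W$, whose real part is positive. In
particular, $|\Lambda'|\le{\rm const}\,(1+|z|^2)/y$. Take $w_1,w_2\in\cal W$ and
$\eta>0$, and put
\[
\delta h=h_1-h_2,\qquad
\delta\Lambda=\Lambda(h_1+i\eta)-\Lambda(h_2+i\eta)=Q\,\delta h .
\]
Here $Q$ is an average of $\Lambda'$ along a segment, so $\re Q>0$. Because
$h_1,h_2\in H^2\cap H^6$, both $\delta h$ and $\delta\Lambda$ lie in $H^2$. Hence
$\int\delta\Lambda\,\delta h\,d\omega=0$, and
\[
\int_B\im\delta\Lambda\;(w_1-w_2)\,d\omega
=\int_{\mathbb R}\im\delta\Lambda\,\im\delta h\,d\omega
=\frac12\int_{\mathbb R}\re Q\,|\delta h|^2\,d\omega\ge0 .
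\]
As $\eta\to0$, dominated convergence gives
$\langle N(w_1)-N(w_2),w_1-w_2\rangle\ge0$. Fatou's lemma makes the inequality
strict unless $w_1=w_2$, so (\ref{match}) has at most one solution in $\cal W$.

A continuous monotone map $N$ on a nonempty closed bounded convex subset of a
Hilbert space admits a point $w_*$ with $\langle N(w_*),w-w_*\rangle\ge0$ for all
$w$ in the set~\cite{stampacchia}. In our case this forces $w_*=w_-$ wherever
$N(w_*)>0$, and $w_*=w_+$ wherever $N(w_*)<0$. But (\ref{Gbounds}) gives $N\le0$
wherever $\im h=w_-$, and $N\ge0$ wherever $\im h=w_+$. Hence $N(w_*)=0$. This
proves (\ref{match}) and (\ref{wpm}).

With $w=w_*$, we construct the two indistinguishable spectra from
\begin{equation}\label{f}
f(\omega)=\tfrac12M\,G(h(\omega)).
\end{equation}
The function $M/2+f$ has nonnegative real part, and $f(-\omega^*)=f(\omega)^*$.
By the Herglotz representation, $M/2+f$ has the form (\ref{sigma}), except that
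its measure might have further singular parts. Such parts are carried by points
where $\re f\to\infty$ on vertical approach. Now $\re G\le1+\kappa/|z|$, and $h$
stays away from zero on vertical approach to any real $\omega\ne0$. (On $B$ this
holds because $\liminf\im h\ge\frac12\inf_Bw$.) The only singular part is
therefore the pole at the origin, whose weight is
\begin{equation}\label{Delta}
\Delta=\lim_{y\to0}yf(iy)=\frac{\kappa M}{2\tau}.
\end{equation}
Outside $B$ we have $\re f=-\frac12Mg(h)$, and on $B$ we have $|f|=\eps<M/2$.
Consequently, for $D_0\ge\Delta$ and large enough $C_0$, both spectra
\begin{equation}\label{pair}
\sigma_\pm=\tilde\sigma\pm f,\qquad
\tilde\sigma=\frac M2+\frac{iD_0}{\omega}-iC_0\omega ,
\end{equation}
are of the form (\ref{sigma}), respect the ceiling, and fit the same data
$\tilde\sigma$. Their weights are $D_0\pm\Delta$. Every rule errs by at least
$\Delta$ on one of them, so $R\ge\Delta$.

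The filter that attains this error is
\begin{equation}\label{best}
\phi_*(\omega)=\frac{\Psi(h(\omega))}{\tau^2\omega^2}\,\frac{m(\omega)}{m(0)},
\qquad
m(\omega)=\exp\left[-\frac1\pi\int_B\frac{\beta(x)\,dx}{x-\omega}\right],
\qquad \beta=\arg W(h).
\end{equation}
The factor $m$ is positive on $B^c$ and has phase $-\beta$ on $B$. To check that
$\phi_*$ is a filter, note that $|W(h)|<|\Psi(h)|$ on $B$ by (\ref{match}), so
(\ref{poisson}) bounds $\cos\beta$ away from zero. Thus $m$ takes values in a
sector of half-angle less than $\pi/2$, and $m/(\omega+i)^{2/q}\in H^q$ for some
$q>1$~\cite{hardyspaces}. Also $|\Psi(h)|\le{\rm const}\,|h|^2$, because $\im h$
is bounded, and $h/\omega$ is regular at $0$ and $O(\omega^{-2})$ at infinity.
H\"older's inequality gives the required Hardy condition with a slightly smaller
exponent. Finally, $\phi_*(0)=\Phi(0)=1$.

Outside the band, $\phi_*\re f=-\frac12M|\phi_*|$. On the band, (\ref{ident})
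shows that $\phi_*f$ is a negative multiple of $W(h)m$, which is positive. Hence
$\phi_*f=-\eps|\phi_*|$ there. The sum rule (\ref{sumrule}), applied to $f$, now
reads $\Delta={\cal E}(\phi_*)$. We conclude that
$\Delta\le R\le{\cal E}(\phi_*)=\Delta$, which is (\ref{main}).

It remains to prove (\ref{second}). Let $\pi\vartheta(z)$ be the angle subtended
at $z$ by the interval $(-2,2)$, on which $g=1$. Then
$\re G\le1+\kappa y/|z|^2-2\vartheta$. On the semicircle $|z|=2$ we have
$2\vartheta=1>\kappa/2$, so the maximum principle gives $|\re G|\le1$ for
$|z|\ge2$. The map $z\mapsto z+4/z$ takes this region onto the half-plane.
Applying the Phragm\'en--Lindel\"of principle there, we get
\[
|\tan(\pi G/4)|\le e^{-\im(z+4/z)}\le e^{-(y-4/y)} .
\]
For $y>2$, it follows that $|G|\le(4/\pi)\operatorname{artanh}e^{-(y-4/y)}$.
Inserting this in (\ref{match}) gives (\ref{second}) when $w_*>2$. For $w_*\le2$
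the inequality is trivial.

In practice one need not solve (\ref{match}) or compute $\Phi$. Take $w=w_-$ in
(\ref{h}), and use the elementary filter
\begin{equation}\label{simple}
\phi_0=\Big(\frac{h}{\tau\omega}\Big)^2\Phi_0(h),\qquad
\Phi_0(z)=\frac{\cos z}{1-4z^2/\pi^2}.
\end{equation}
For uniform $\eps$, the map is
$h=(w_-/\pi)\ln\{(a+\omega)(b-\omega)/[(a-\omega)(b+\omega)]\}$. Let $U$ be the
Poisson integral of $x^2|\Phi_0(x)|$. The proof of (\ref{poisson}) used only that
$\Phi$ is real, integrable, and of type at most $1$, so it applies to $\Phi_0$.
It gives $\eps|h^2\Phi_0(h)|\le\frac12MU(h)$ on $B$, and therefore
${\cal E}(\phi_0)\le(M/2\pi\tau^2)\int_{\mathbb R}U(h)\,d\omega/\omega^2$. Since
$U(h)$ is positive and harmonic, and $h(iy)$ is imaginary,
\[
\frac y\pi\int_{\mathbb R}\frac{U(h(\omega))\,d\omega}{\omega^2+y^2}
\le U(h(iy))\le\frac{|h(iy)|}{\pi}\int|\Phi_0|\,dx .
\]
Divide by $y$ and let $y\to0$. Integration between successive zeros gives
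$\int|\Phi_0|=\pi\,{\rm Si}(\pi)$, where Si is the sine integral. The result is
\begin{equation}\label{simplebound}
{\cal E}(\phi_0)\le\frac{\pi\,{\rm Si}(\pi)}4\,M
\left[\int_a^b\ln\cot\frac{\pi\eps}{2M}\,\frac{d\omega}{\omega^2}\right]^{-1}.
\end{equation}
As ${\rm Si}(\pi)=1.8519\ldots$, this filter comes within $0.2\%$ of the optimum
in the limit of small $\eps$. With $\Phi$ in place of $\Phi_0$, the same bound
holds with $\kappa$ in place of ${\rm Si}(\pi)$.

Random errors obey the same leading law. Fix $M$ and the band, replace
(\ref{data}) by Gaussian white noise of amplitude $\nu\to0$, and put
$\ell=\ln(1/\nu)$. The last filter, designed for $\eps=\nu\ell^2$, has bias at
most $\pi\kappa M\Omega/4w_-$. Its standard deviation is
$O(\nu e^{w_-})=O(\ell^{-2})$, because $h/\tau$ does not depend on $w_-$.
Conversely, the spectra (\ref{pair}) for $\eps=\nu/\ell$ produce data
distributions whose total variation distance tends to zero. The best worst-case
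root-mean-square error is therefore asymptotic to $\pi\kappa M\Omega/4\ell$.

We turn finally to the temperature dependence, taking $M$ and $\eps$ independent
of $T$. Two laws $D_1(T),D_2(T)\ge0$ can be realized by spectra that fit the same
data at every temperature {\em if and only if}
\begin{equation}\label{criterion}
\sup_T|D_1(T)-D_2(T)|\le2R .
\end{equation}
The condition is necessary because both weights must lie within $R$ of $\hat D$.
For sufficiency, use (\ref{pair}) with $D_0=(D_1+D_2)/2$ and with $f$ multiplied
by $(D_1-D_2)/2R$.

Suppose that (\ref{law}) holds with $\alpha=2$, and let a rival law have the same
$T_c$ and a free amplitude $kD(0)$. For the rival $\alpha=1$, the difference is
$D(0)[(2-k)v-v^2]$ with $v=1-T/T_c$. For the rival $\alpha=4$, it is
$D(0)[kv^2-(2k-1)v]$ with $v=1-(T/T_c)^2$. In each case the closest rival
balances the interior extremum against the value at $v=1$. Its rejection is thus
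guaranteed exactly when
\begin{equation}\label{thresholds}
\frac{2R}{D(0)}<3-2\sqrt2\approx0.172\quad(\alpha=1),\qquad
\frac{2R}{D(0)}<\frac{2-\sqrt2}{4}\approx0.146\quad(\alpha=4).
\end{equation}

To apply this to Ref.~\cite{brorson}, we must first correct $D(0)$. That work
used the reactance $\mu_0\omega\lambda\coth(d/\lambda)$, which describes the
field at the illuminated surface~\cite{klein}. For small loss and small $\theta$,
Eq.~(\ref{slab}) shows that transmission measures
$\mu_0\omega\lambda/\sinh(d/\lambda)$ instead. With $d=155$~nm, the reported
148~nm corresponds to $\lambda/\sinh(d/\lambda)=189.6$~nm. If the analysis was
carried out as described, the value should therefore be
$\lambda(0)\approx182$~nm, or
$D(0)\approx2.40\times10^{19}$~S\,m$^{-1}$s$^{-1}$.

The band 0.1--1.5~THz has $\Omega=6.73\times10^{11}$~s$^{-1}$. Neither $M$ nor
$\eps$ was reported. For illustration, take $M=10^7$~S/m, ten times the film's dc
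conductivity at 100~K, and $\eps=10^5$~S/m. Equations (\ref{main}) and
(\ref{wpm}) then place $2R/D(0)$ between $0.175$ and $0.197$, so neither rival is
certain to be rejected. Halving both $M$ and $\eps$ halves $R$ and guarantees
rejection of both. These are worst-case statements. A particular data set may be
more informative, and a trusted microscopic model may narrow the range. The
ceiling itself must come from outside the THz data.

In conclusion, we have found the exact worst-case accuracy with which a
finite-band conductivity measurement determines $1/\lambda^2$, given only
causality, passivity, and a ceiling on the dissipation. The linear filter
(\ref{best}) attains this accuracy, and the elementary filter (\ref{simple})
nearly does so at low noise. Lowering the noise helps only logarithmically, and
at uniform tolerance extending the band upward can reduce $\Omega$ no further
than to $a$. Substantial gains require a lower band edge or a tighter bound on
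the quasiparticle conductivity.

\end{document}
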